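\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{First-order explosive percolation with a fixed number of choices on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Achlioptas processes with a fixed number of candidate bonds per step are proved to admit first-order transitions on the square lattice, which is impossible on the complete graph. When the product rule, with sufficiently many candidates, is applied from the ordinary percolation threshold onward, the largest cluster jumps from a vanishing fraction of the lattice to all of it. If the standard arm exponents are assumed, five candidates suffice for a start just above the threshold. A second mass-dependent rule places the jump at any prescribed supercritical time, and a position-dependent rule needs only two candidates, in every dimension $d\ge2$.
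\end{abstract}

\maketitle

When bonds are placed independently on the square lattice, long-range connectivity sets in gradually: the density of the infinite cluster vanishes at the threshold $p_c=1/2$ and rises continuously above it \cite{Grimmett}. A basic question about biased growth is how much control over the placement of bonds is needed to turn this rise into a jump.

In an Achlioptas process the control is slight. At each step $m$ random bonds are offered, and one of them must be occupied. Achlioptas, D'Souza and Spencer \cite{ADS} simulated the product rule (PR), which takes the bond whose two clusters have the smallest product of masses, and reported a jump on the complete graph for $m=2$. Da Costa et al.\ \cite{daCosta} argued that such transitions are continuous. Riordan and Warnke \cite{RW} proved this for every rule with fixed $m$, including rules that depend on time, history and system size. Proofs of discontinuity in mean-field models use stronger forms of control \cite{PSST}.

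On the square lattice, Ziff \cite{Ziff09} simulated the PR with $m=2$ and concluded that its transition is of first order. Later simulations found power-law scaling \cite{Ziff10}, and now point to a continuous transition \cite{Grassberger,LiWangDeng}. Jumps are seen numerically in lattice models that may reject arbitrarily many bonds in a row \cite{AraujoHerrmann}. The closest work for fixed $m$ is that of Cho, Hwang, Herrmann and Kahng \cite{Cho}, whose rule avoids the bonds that would complete a spanning cluster. By heuristic arguments and simulations they found a discontinuity in two dimensions for $m>m_c\approx2.55$, while concluding that the PR remains continuous at fixed $m$. We know of no proof of a discontinuity for an Achlioptas process with fixed $m$ on a lattice of dimension $d\ge2$.

Here we give such proofs. As in Ref.~\cite{Cho}, we use the fact that a sparse set of bonds rarely supplies all $m$ candidates. The new point is that the circuits of a critical configuration keep the bonds between massive clusters sparse during all of the later growth. A related use of thin near-critical clusters as walls occurs in frozen percolation \cite{BKN}.

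We work with the model of Ref.~\cite{Ziff09}, on the $L\times L$ torus with $n=L^2$ sites. A bond is \emph{available} if it joins two different clusters. At each step $m$ candidates are drawn independently and uniformly from the available bonds, and one is occupied. After $t\le n-2$ steps there are $n-t$ clusters, and hence at least $n-t$ available bonds. The largest cluster mass is $C(t)$, so $C(n-1)=n$. Following Refs.~\cite{ADS,Ziff09}, $\Delta$ is the number of steps between the first time that $C\ge\sqrt n$ and the first time that $C\ge n/2$. Distances are in the maximum norm, and ``whp'' means with probability tending to one as $n\to\infty$.

\emph{Ordinary growth} always takes the first candidate. Let $\kappa(p)$ be the number of clusters per site and $\theta(p)$ the density of the infinite cluster in Bernoulli percolation, and define $p(x)$ by $1-\kappa(p(x))=x$. Ordinary growth is critical at $t/n=x_c=1-\kappa(1/2)\approx0.9019$ \cite{ZFA}.

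We prove the following four statements, in which $m_0$ and $c_0>0$ are absolute constants. Ties between candidates may be broken arbitrarily in (A), (B) and (D).

\medskip\noindent
(A) \emph{Fix $m\ge m_0$. Use ordinary growth for $t_s$ steps, where $t_s/n\to x_c$, and the PR afterwards. Then whp $C$ stays $o(n)$ until $t=n-o(n)$, so that $C/n$ jumps from $0$ to $1$. For a suitable such $t_s$, whp $C<n^{1/3}$ until $t=n-n^{1-c_0}$, and therefore $\Delta\le n^{1-c_0}$.}

\medskip\noindent
(B) \emph{Assume the standard one-arm and three-arm exponents, in the form of Eq.~(\ref{arms}) below. Then there is a sequence $p=p_n\to1/2$ such that the PR with any fixed $m\ge5$, started from the Bernoulli clusters at density $p$, has $C(xn)/n\to0$ in probability for every $x\in(x_c,1)$.}

\medskip\noindent
(C) \emph{Fix $m\ge m_0$, and call a cluster large if its mass is at least $K=n^{1/4}$. Starting from the empty lattice, take the first candidate that does not join two large clusters, or the first candidate if all of them do. Then whp $C=o(n)$ until $t=n-n^{1-c_0}$. If this rule is replaced by ordinary growth at $t=x_*n$, where $x_c<x_*<1$, then in probability}
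\begin{equation}
\frac{C(xn)}{n}\to
\begin{cases}0,&x\le x_*,\\ \theta(p(x)),&x_*<x<1.\end{cases}
\label{curve}
\end{equation}

\noindent
(D) \emph{For each $d\ge2$ and $0<u<1/2$ there is a rule with $m=2$ on the $d$-dimensional torus, $n=L^d$, for which whp $C<\sqrt n$ until $t=n(1-L^{-1/2+u})$, so that $\Delta/n\le L^{-1/2+u}$. The rule depends only on the positions of the two candidates.}
\medskip

We first relate ordinary growth to Bernoulli percolation. Give the bonds independent uniform labels in $[0,1]$, examine them in increasing order, and occupy those that are available. This is ordinary growth, and at level $p$ its clusters are those of the configuration $\omega_p$ in which the bonds with labels at most $p$ are open. If $\omega_p$ has $N(p)$ clusters, then $t=n-N(p)$.

Changing one bond changes $N$ by at most one, so $N(p)$ has variance $O(n)$. Writing $N$ as the sum over sites of the reciprocal cluster mass gives $\langle N(p)\rangle=n\kappa(p)+O(L)$. Also
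\begin{equation}
2n(1-p)^3\le-\frac{d\langle N(p)\rangle}{dp}\le2n ,
\label{slope}
\end{equation}
because the middle term is $2n$ times the probability that the ends of a bond are not joined by other bonds. In particular, $\kappa$ is continuous and strictly decreasing. If $n^{-1/4}\le\delta=o(1)$ and $|t_s/n-x_c|\le\delta$, Chebyshev's inequality shows that whp step $t_s$ occurs at a level $p_s$ with
\begin{equation}
|p_s-1/2|\le10\delta .
\label{level}
\end{equation}
In the same way, $t_s=\lfloor(x_c-\delta)n\rfloor$ gives $p_s\le1/2-\delta/3$ whp.

Next we describe the circuits. Let $B_k(v)$ be the box of radius $k$ about a site $v$. For a large integer $R=o(L)$ put $r=R^{1/20}$ and $S=R^{11/10}$, so that
\begin{equation}
(2r+1)^2(2R+1)^2<S^2 .
\label{scales}
\end{equation}
Call $v$ \emph{protected} in a bond configuration if $v$ and its four neighbors are surrounded, from the inside outward, by
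\begin{itemize}
\item an open circuit $\gamma_0$ and a closed dual circuit $\gamma_0^*$, both in $B_r(v)$;
\item an open circuit $\gamma_1$, a closed dual circuit $\gamma_1^*$ and an open circuit $\gamma_2$, all in $B_R(v)$, where each of $\gamma_1,\gamma_2$ is connected within $B_R(v)$ to at least $S$ sites.
\end{itemize}
We claim that there is a constant $0<b\le1/4$ such that, for large $R$,
\begin{equation}
P(v\text{ is not protected in }\omega_{1/2})\le R^{-2b}.
\label{prot}
\end{equation}

We use standard facts at $p=1/2$, with $c$ and $A$ denoting positive constants that may change from line to line. By the Russo--Seymour--Welsh (RSW) theorem, an annulus of fixed aspect ratio contains an open circuit around its hole with probability at least $c$, and likewise a closed dual circuit \cite{Grimmett}. The probability $\pi(k)$ of an open path from a site to distance $k$ is at least $ck^{-1/2}$ \cite{BK}. The number $Z$ of sites of $B_k$ connected to the boundary of $B_{2k}$ satisfies $\langle Z\rangle\ge ck^2\pi(k)$ and $\langle Z^2\rangle\le A[k^2\pi(k)]^2$ \cite{Nguyen,BCKS}. By the Paley--Zygmund inequality, $Z\ge ck^{3/2}$ with probability at least $c$.

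Let $y=v+(7k,0)$, and require three increasing events: $Z\ge ck^{3/2}$ for the boxes about $y$, an open circuit in $B_{2k}(y)\setminus B_k(y)$, and an open circuit in $B_{8k}(v)\setminus B_{6k}(v)$. By the Harris--FKG inequality they occur together with probability at least $c$. The two circuits intersect, and all sites counted by $Z$ are connected to the first. We thus have a circuit around $v$ attached to $ck^{3/2}$ sites within $B_{9k}(v)\setminus B_{4k}(v)$.

Now add a closed dual circuit in $B_{20k}(v)\setminus B_{10k}(v)$, and repeat the construction at scale $5k$. For $k\ge R^{3/4}$ we have $ck^{3/2}\ge S$. The annulus $B_{45k}(v)\setminus B_{4k}(v)$ therefore supplies $\gamma_1,\gamma_1^*,\gamma_2$ with probability at least $c$. There are $c\log R$ disjoint such annuli in $B_R(v)$. There are also $c\log R$ disjoint annuli in $B_r(v)$, each supplying $\gamma_0,\gamma_0^*$ with probability at least $c$. Independence gives Eq.~(\ref{prot}).

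To prove (A), set $\delta=\max(|t_s/n-x_c|,n^{-1/4})$, $R=\lfloor\delta^{-1/3}\rfloor$ and $\eta=R^{-b}$. Then $R\to\infty$ and $R\le n^{1/12}$. The probability that $B_R(v)$ contains a label within $10\delta$ of $1/2$ is $O(R^2\delta)=O(1/R)$. By Eqs.~(\ref{level}) and (\ref{prot}) and Markov's inequality, whp at most $\eta n$ sites are unprotected in $\omega_{p_s}$. Fix such a configuration.

Call an available bond \emph{heavy} if the product of its two cluster masses is at least $S^2$. The PR occupies a heavy bond only when all $m$ candidates are heavy, and we then call the bond \emph{forced}. At a given time after $t_s$, call a site \emph{exceptional} if it is unprotected or lies within distance $R$ of an end of a bond forced so far. The key observation is deterministic: \emph{if $v$ is not exceptional, then its cluster lies in $B_R(v)$ and no bond at $v$ is heavy.}

Indeed, the sites of an open circuit belong to one cluster at all later times, and no other cluster can cross that circuit. Let $\Gamma_1$ and $\Gamma_2$ be the clusters containing $\gamma_1$ and $\gamma_2$. They are distinct at time $t_s$ because of $\gamma_1^*$. While they remain distinct, $\Gamma_1$ lies inside $\gamma_2$. A bond merging them would therefore be heavy and have an end in $B_R(v)$, so no such bond has been occupied. The cluster of $v$, or of a neighbor of $v$, either is $\Gamma_1$ or lies inside $\gamma_1$, and in both cases it lies in $B_R(v)$. Of the two clusters joined by an available bond at $v$, at least one does not contain $\gamma_0$ and so lies inside it. By Eq.~(\ref{scales}) the bond is not heavy.

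Let $F$ be the number of forced bonds, and put $F_*=\eta n/[2(2R+1)^2]$. As long as $F\le F_*$, there are at most $2\eta n$ exceptional sites, and hence at most $8\eta n$ heavy bonds. For $t\le(1-\sqrt\eta)n$ there are at least $\sqrt\eta\,n$ available bonds. The conditional probability that the next bond is forced is then at most $(8\sqrt\eta)^m$. Stopping the process when $F$ first exceeds $F_*$ and applying Markov's inequality, we obtain
\begin{equation}
P\bigl(F>F_*\text{ by time }(1-\sqrt\eta)n\bigr)\le\frac{n(8\sqrt\eta)^m}{F_*}=O\bigl(R^{\,2+b-mb/2}\bigr).
\label{forced}
\end{equation}
This tends to zero if $m>2+4/b$. A cluster of mass greater than $(2R+1)^2$ consists of exceptional sites. So whp $C\le\max[2\eta n,(2R+1)^2]=o(n)$ at time $(1-\sqrt\eta)n$, which is the first assertion of (A).

For the second assertion we use two subcritical estimates. The mean cluster mass satisfies $\chi(p)\le A(1/2-p)^{-h}$ for some $h\ge1$ \cite{Kesten81}. For $k>\chi^2$, the cluster of a site has mass at least $k$ with probability at most $2\exp(-k/2\chi^2)$ \cite{AN,Grimmett}. Take $a=1/(8h)$ and $t_s=\lfloor(x_c-n^{-a})n\rfloor$. Then whp $p_s\le1/2-n^{-a}/3$, where $\chi^2=O(n^{1/4})$. A union bound over sites gives $C(t_s)<n^{1/3}$ whp.

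Now $R\sim n^{a/3}$, and the probability that even one bond is forced by time $(1-\sqrt\eta)n$ is at most $n(8\sqrt\eta)^m=O(n^{1-mab/6})$. We fix
\begin{equation}
m_0>6/(ab),\qquad 0<c_0<ab/6 ,
\label{m0}
\end{equation}
which also ensures $m_0>2+4/b$. Whp no bond is forced, so every merger up to that time creates a cluster of mass $s_1+s_2\le s_1s_2+1<S^2+1<n^{1/3}$. This completes the proof of (A).

The proofs of (B) and (C) share a simple geometric fact. Suppose that every $3k\times k$ and $k\times3k$ rectangle of the torus has an open crossing in its long direction. These crossings form one connected \emph{net}, since two parallel rectangles differing by a unit shift are both traversed by a common perpendicular one. Every connected set of sites of diameter at least $k$ crosses some rectangle in its short direction, and so contains a site of the net.

The constant in Eq.~(\ref{m0}) comes from RSW estimates, and we have not evaluated it. To obtain the explicit value in (B), let $\xi$ be the finite-size correlation length at $p>1/2$. A $3k\times k$ rectangle lacks a long open crossing with probability at most $Ae^{-ck/\xi}$ \cite{Kesten87,Nolin}. Let $Q(\rho)$ be the probability that a given bond has an open arm to distance $\xi$ and two disjoint closed dual arms to distance $\rho$, where for $\rho=1$ only the open arm is required. The assumption in (B) is that, as $p\downarrow1/2$,
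\begin{equation}
Q(\rho)\le\xi^{o(1)}\rho^{-2/3}(\rho/\xi)^{5/48}\quad\text{uniformly for }1\le\rho\le\xi .
\label{arms}
\end{equation}
The analog for site percolation on the triangular lattice follows from Refs.~\cite{LSW,SW,Nolin}. The conformal invariance on which those exponents rest has recently been announced for the square lattice \cite{OpenAI}, but we keep Eq.~(\ref{arms}) as a hypothesis. It is used only in (B).

Choose $p>1/2$ with $\xi=n^{1/10+o(1)}$, and let $k=\lceil\xi\log^2n\rceil$. Whp $\omega_p$ contains a net at scale $k$. The cluster $G$ containing it has mass at least $cn/k^2=n^{4/5-o(1)}$. Its initial mass is $o(n)$ whp, since $p\to1/2$ and $\theta(1/2)=0$. Every other cluster avoids the net, and so has mass at most $k^2$ at all times. Since $k^4$ is smaller than the mass of $G$, the PR prefers any bond not touching $G$ to any bond touching it. Thus $G$ absorbs a cluster of mass at least $s$ only if all the candidates join $G$ to clusters of mass at least $s$.

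We count the bonds joining $G$ to such a cluster $H$. Let $\mu n$ be the mass that $G$ has gained since the start. At most $4\mu n$ of these bonds end at a gained site. Any other one, $e$, has an open arm to distance $\xi$ in $\omega_p$. The duals of the bonds leaving $H$ are closed in $\omega_p$ and form a graph with even degrees, so the dual of $e$ lies on a simple cycle of that graph. If this cycle stayed within distance $c\sqrt s$ of $e$, it would enclose all of $H$ or all of $G$, which is impossible. Hence $e$ also has two closed dual arms to that distance. By Eq.~(\ref{arms}) and Markov's inequality, whp the number of bonds with these three arms is at most $ng(s)$ for all $s=2^j\le k^2$, where
\begin{equation}
g(s)=\xi^{-5/48+o(1)}s^{-9/32}.
\end{equation}

Put $\mu_*=\xi^{-0.51}$. While $\mu\le\mu_*$ and $t\le xn$, the expected mass gained by $G$ in one step is, for $m\ge5$, at most
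\begin{equation}
\sum_{s=2^j\le k^2}2s\left[\frac{g(s)+4\mu_*}{1-x}\right]^5
\le\xi^{o(1)}\bigl(\xi^{-25/48}+\xi^2\mu_*^5\bigr)=o(\mu_*),
\end{equation}
because $25/48>0.51$ and $\xi^2\mu_*^5=\xi^{-0.55}$. Summing over at most $n$ steps and stopping as in Eq.~(\ref{forced}), we find that whp $\mu\le\mu_*$ at time $xn$. This proves (B).

For (C), let ``heavy'' now mean joining two large clusters, and call the other available bonds light. Use the continuous time $\tau=-\log(1-p)$, in which the labels become independent exponential clocks of rate one. Occupy each light bond when its label is reached. Using separate randomness, occupy each heavy bond at rate $q^{m-1}/(1+q+\dots+q^{m-1})$, where $q$ is the heavy fraction of the available bonds. A light bond has been light at all earlier times, so its label has not yet been reached. The next bond is therefore uniform among the heavy bonds with probability $q^m$, and otherwise uniform among the light ones. This is exactly the rule in (C). After the switch to ordinary growth, heavy bonds are given rate one.

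At every level $p$, the clusters of mass less than $K$ are the same in this process and in $\omega_p$. This follows by induction over the events: a bond touching such a cluster is treated alike in both, and any other bond affects no such cluster.

Take $R=\lceil K^{10/11}\rceil$ and $\eta=R^{-b}$, so that $(2r+1)^2<K\le S$. Whp at most $\eta n$ sites are unprotected in $\omega_{1/2}$. Let $v$ be protected. Until level $1/2$, all clusters inside $\gamma_0^*$ have mass less than $K$ and agree with those of $\omega_p$. From then on $\gamma_0$ lies in one cluster, and an available bond at $v$ touches a cluster confined inside $\gamma_0$. So no bond at $v$ is ever heavy, and there are never more than $4\eta n$ heavy bonds. The probability that the rule occupies a heavy bond by time $(1-\sqrt\eta)n$ is thus at most $o(1)+n(4\sqrt\eta)^m$. This tends to zero by Eq.~(\ref{m0}), since $R\ge n^{5/22}\ge n^{a/3}$.

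As long as no heavy bond is occupied, all occupied bonds are open in $\omega_p$. At level $1/2$ every site of $\gamma_1$ and $\gamma_2$ is in a large cluster, and no cluster meets both circuits. Large clusters do not merge, so this remains true, and the cluster of $v$ stays inside $\gamma_2$. Hence $C\le\max[\eta n,(2R+1)^2]=o(n)$. This proves the first assertion of (C) and the first line of Eq.~(\ref{curve}).

For the second line, note that the number of clusters always differs from $N(p)$ by at most $n/K$. Step $xn$ therefore occurs at level $p(x)+o(1)$. At a fixed level $p$ the large clusters contain $[\theta(p)+o(1)]n$ sites whp, by Chebyshev's inequality, since whether a site is in a large cluster is determined within distance $K=o(L)$. The function $\theta$ is continuous above $1/2$ \cite{Grimmett}. It thus suffices to show that, for each fixed $p\in(p(x_*),1)$, all the clusters that are large at level $p$ merge within a further time $o(1)$.

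For fixed $p>1/2$ and large $k$, a $3k\times k$ rectangle has at least $ck$ bond-disjoint long open crossings with probability at least $1-e^{-ck}$ \cite{ACCFR,Grimmett}. With $k=\lceil\log^3n\rceil$, whp this holds for all such rectangles. Then $\omega_p$ still contains a net after the deletion of any set of fewer than $ck$ bonds, and this net meets every large cluster. An open bond of $\omega_p$ that leaves a large cluster ends in another large cluster, because the other clusters agree with those of $\omega_p$. Consequently, whenever the large clusters are divided into two nonempty families, at least $ck$ heavy bonds run between the families. Otherwise, deleting those bonds would disconnect the net.

These bonds are now occupied at rate one. Group the original large clusters according to the current cluster containing them. If there is more than one group, then in a time $2\log n/(ck)$ a given group merges with another except with probability $n^{-2}$. When all groups do so, their number is at least halved. After $\lceil\log_2n\rceil$ such intervals, of total length $O(1/\log n)$, whp one group remains. This proves (C).

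Finally, (D) uses barriers, a strategy that M\"uller and Sp\"ohel \cite{MS} employed in random geometric graphs. The barriers are made thick, so that several unfavorable steps in the same place are needed to breach one. Give the sites coordinates $z_i\in\{0,\dots,L-1\}$, and fix an integer $w>2d/u$. The \emph{rank} of a bond is the supremum of those $j$ for which, for some $i$, both of its ends satisfy $(z_i\bmod2^j)\le w$. The rule takes the candidate of lower rank.

Let $\epsilon=L^{-1/2+u}$, and choose $\ell=2^j$ between $L^{(1-u)/2}$ and $2L^{(1-u)/2}$. Call the bonds of rank at least $j$ wall bonds. There are at most $An/\ell$ of them, where $A$ depends on $d$ and $w$. A given wall bond can be occupied only if it is one candidate and the other candidate is also a wall bond. Whatever the history, this has probability at most $2An/[\ell(n-t)^2]$ at time $t$, and
\begin{equation}
\sum_{t\le(1-\epsilon)n}\frac{2An}{\ell(n-t)^2}\le\frac{4A}{\ell\epsilon}\le4AL^{-u/2}.
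\end{equation}
Summing over their possible occupation times, we find that $w$ given wall bonds are all occupied by time $(1-\epsilon)n$ with probability at most $(4AL^{-u/2})^w$. There are at most $L^d(2d)^w$ self-avoiding paths of length $w$, so whp none of them consists of occupied wall bonds. A self-avoiding path that advances by $3\ell$ in one coordinate crosses a complete wall, and so contains $w$ consecutive wall bonds. Hence $C\le(6\ell+1)^d<\sqrt n$ for large $L$, which proves (D).

The continuity theorem of Ref.~\cite{RW} therefore fails on the square lattice for the product rule applied from the threshold onward, and it fails with two candidates in every dimension $d\ge2$. Explosive growth of the kind proposed in Ref.~\cite{Ziff09} does occur, and (A) and (D) meet the criterion $\Delta=o(n)$ used there. Our results do not decide the particular process simulated in that work, the PR with $m=2$ started from the empty lattice, which is now believed to be continuous. The proofs for the PR need an initial period of ordinary growth to supply the circuits. It also remains open whether a rule that sees only masses can produce a jump with two candidates, and what such rules can do for $d\ge3$, where circuits no longer separate space.

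\end{document}
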